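\documentclass[reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\WA}{\mathrm{WA}}
\newcommand{\WH}{\mathrm{WH}}
\newcommand{\Acb}{A_{\mathrm{cb}}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
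\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Knudby and Li showed that, for a connected simple Lie group made discrete, each of the Haagerup property, weak amenability and the weak Haagerup property holds exactly when the group is locally isomorphic to $\SO(3)$, $\SL(2,\R)$ or $\SL(2,\C)$. We give a simpler proof. It uses no earlier result on approximation properties of simple Lie groups or linear groups, and it avoids the classification of simple Lie algebras. One direction rests on the binomial series. The other rests on the parallelogram law and an arithmetic lattice.
\end{abstract}

\title[Simple Lie groups made discrete: a simpler proof]{A simpler proof of the Knudby--Li theorem on simple Lie groups made discrete}
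\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent 0cm
\parskip 4pt

\section{Introduction}

On an amenable locally compact group, the constant function $1$ can be approximated by positive definite functions of compact support. One may relax the condition on the support, the positive definiteness, or both. This leads to three properties.

\begin{defi}[\cite{CCJJV,CH,K-WH}]
Let $G$ be a locally compact group, and consider nets $(\phi_i)$ of continuous functions on $G$ tending to $1$ uniformly on compact sets. The group $G$
\begin{itemize}
\item has the \emph{Haagerup property} if the $\phi_i$ can be taken positive definite and in $C_0(G)$;
\item is \emph{weakly amenable} if they can be taken compactly supported, with uniformly bounded Herz--Schur norms;
\item has the \emph{weak Haagerup property} if they can be taken in $C_0(G)$, with uniformly bounded Herz--Schur norms.
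\end{itemize}
The infima of the possible bounds in the last two cases are the \emph{constants} $\Lambda_\WA(G)$ and $\Lambda_\WH(G)$.
\end{defi}

Write $G_\dd$ for $G$ with the discrete topology. A connected Lie group is called simple when its Lie algebra is simple, so its center may be infinite. Our aim is a simpler proof of the following result of Knudby and Li \cite[Theorem~1.10]{KL}.

\begin{thm}[Main Theorem]\label{thm:main}
For a connected simple Lie group $G$, these six conditions are equivalent.
\begin{enumerate}
\item $G$ is locally isomorphic to one of $\SO(3)$, $\SL(2,\R)$, $\SL(2,\C)$.
\item The Haagerup property holds for $G_\dd$.
\item $\Lambda_\WA(G_\dd)=1$.
\item Weak amenability holds for $G_\dd$.
\item $\Lambda_\WH(G_\dd)=1$.
\item The weak Haagerup property holds for $G_\dd$.
\end{enumerate}
\end{thm}

The proof in \cite{KL} quotes (1)$\iff$(2) from de~Cornulier \cite{Co}. For (1)$\implies$(3) it adapts the work of Guentner, Higson and Weinberger \cite{GHW}. That part needs weak amenability of the Lie group $\SL(2,\C)$ \cite{DH}, multiplier estimates on Bruhat--Tits trees, and a permanence theorem for central extensions. For (6)$\implies$(1) it runs through the classification of simple Lie groups and applies the theorem of Haagerup and Knudby \cite{HK} that higher rank excludes the weak Haagerup property. Knudby's later work on general connected Lie groups \cite{K-discrete} takes the simple case from \cite{KL}.

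None of these ingredients is assumed here. We obtain (2) and (3) together, from one statement.

\begin{thm}\label{thm:positive}
Let $G$ be a connected Lie group satisfying {\rm(1)}. Then $1$ is a pointwise limit of positive definite functions on $G_\dd$, each of which is a limit of finitely supported functions in the Herz--Schur norm.
\end{thm}

This is proved in Section~\ref{sec:WA}. As in \cite{GHW}, we measure matrices by valuations and complex embeddings. A single estimate for the binomial series (Lemma~\ref{lem:powers}) handles both, and takes the place of the harmonic analysis on trees and on $\SL(2,\C)$. Finite supports then come from analytic continuation, a device of De~Canni\`ere and Haagerup \cite{DH} and of Pytlik and Szwarc \cite{PS}.

For the converse, we observe in Section~\ref{sec:failure} that Ozawa's parallelogram argument against weak amenability \cite[Proposition~3]{Oz} works equally well for $C_0$ multipliers. It rules out the weak Haagerup property for all complex adjoint groups with a simple factor of rank at least two. In Section~\ref{sec:main} this is transferred to $G_\dd$ by de~Cornulier's lattice over a cubic field \cite{Co}, which also appears in \cite{KL}.

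Apart from textbook material, the results we quote are the four general facts (A)--(D) of Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

A continuous function $\phi$ on a locally compact group $G$ is a \emph{Herz--Schur multiplier} if
\begin{equation}\label{eq:HS}
\phi(y^{-1}x)=\la\xi(x),\eta(y)\ra\qquad(x,y\in G)
\end{equation}
for some bounded maps $\xi,\eta$ from $G$ to a Hilbert space. These maps need not be continuous. The infimum of $\|\xi\|_\infty\|\eta\|_\infty$ is the norm $\|\phi\|_{B_2}$, and the multipliers form a Banach algebra $B_2(G)$. The norm dominates the supremum norm, is invariant under translations and inversion, and does not increase under composition with a continuous homomorphism. If $\phi$ is positive definite, it equals $\phi(1)$.

Let $\Gamma$ be discrete. Then $\|\phi\|_{B_2}\leq\|\phi\|_{\ell^2}$, and the closed balls of $B_2(\Gamma)$ are closed under pointwise limits. Let $\Acb(\Gamma)$ be the norm closure of the finitely supported functions in $B_2(\Gamma)$. It is an ideal, and $\ell^2(\Gamma)\subseteq\Acb(\Gamma)\subseteq c_0(\Gamma)$. The property in Theorem~\ref{thm:positive} reads:
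\begin{equation}\label{eq:star}
\text{$1$ is a pointwise limit of positive definite functions in $\Acb(\Gamma)$.}\tag{$*$}
\end{equation}
Such functions vanish at infinity and their norms tend to $1$. So \eqref{eq:star} implies both the Haagerup property and $\Lambda_\WA(\Gamma)=1$. By restriction, \eqref{eq:star} passes to subgroups. It holds for $\Gamma$ once it holds for all finitely generated subgroups, because extension by zero preserves the norm and positive definiteness.

We use the following four facts.
\begin{enumerate}
\item[(A)] For a locally compact abelian group $V$, the Fourier transform is an isometry from the complex Radon measures on the dual group, with the total variation norm, onto $B_2(V)$ (see \cite[Section~2]{Oz}).
\item[(B)] The weak Haagerup property passes to closed subgroups. A second countable locally compact group has it if one of its lattices does \cite[Theorem~A]{K-WH}.
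\item[(C)] Every real semisimple Lie algebra has a basis with rational structure constants (\cite{Bo}; see also \cite{Ka}).
\item[(D)] Let $\mathbf G\subseteq\GL(n)$ be a connected semisimple algebraic group over $\Q$. Let $\mathcal O$ be the ring of integers of $\Q(\sqrt[3]2)\subseteq\R$, and $\tau$ a non-real embedding of this field in $\C$. Then $\{(\gamma,\tau(\gamma))\mid\gamma\in\mathbf G(\mathcal O)\}$ is a lattice in $\mathbf G(\R)\times\mathbf G(\C)$ \cite[Theorem~12.3]{BHC}.
\end{enumerate}

\section{Weak amenability and the Haagerup property}\label{sec:WA}

Here we prove Theorem~\ref{thm:positive}. Following Monod and Py \cite{MP}, we say that a function $c\colon\Gamma\to[1,\infty)$ with $c(1)=1$ is \emph{of hyperbolic type} if the kernel
\[
P(x,y)=1-\frac{c(y^{-1}x)}{c(x)c(y)}
\]
is positive definite. The model is $\cosh$ of the distance in real hyperbolic space. For that model, the first assertion below goes back to Faraut and Harzallah \cite{FH}.

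\begin{lem}\label{lem:powers}
Let $c$ be of hyperbolic type on a discrete group $\Gamma$. Then $c^{-t}$ is positive definite for $t>0$, and $z\mapsto c^{-z}$ is a holomorphic map from $\{\re z>0\}$ to $B_2(\Gamma)$.
\end{lem}

\begin{proof}
Write $P(x,y)=\la u(x),u(y)\ra$, so that $\|u(x)\|^2=1-c(x)^{-2}<1$. For $z=t+is$ with $t>0$, the binomial series gives
\[
c(y^{-1}x)^{-z}=c(x)^{-z}c(y)^{-z}\sum_{k\geq0}a_k(z)\la u(x),u(y)\ra^k,
\qquad a_k(z)=\prod_{j=0}^{k-1}\frac{z+j}{1+j}.
\]
Put $\xi(x)=c(x)^{-t}\bigoplus_k a_k(t)^{1/2}u(x)^{\otimes k}$. The case $s=0$ says that $c(y^{-1}x)^{-t}=\la\xi(x),\xi(y)\ra$. Thus $c^{-t}$ is positive definite and the $\xi(x)$ are unit vectors. In general,
\[
c(y^{-1}x)^{-z}=\la c(x)^{-is}D\xi(x),\,c(y)^{is}\xi(y)\ra,
\]
where $D$ multiplies the $k$th summand by $a_k(z)/a_k(t)$. Hence
\[
\|c^{-z}\|_{B_2}\leq\|D\|\leq\prod_{j\geq0}\Bigl(1+\frac{s^2}{(t+j)^2}\Bigr)^{1/2},
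\]
which is locally bounded in $z$. If $M$ is a bound on a closed disc of radius $r$ in the half-plane, then Cauchy's formula, applied pointwise on $\Gamma$, shows that the $k$th Taylor coefficient at the center has $B_2$-norm at most $Mr^{-k}$. So the Taylor series converges in norm inside the disc.
\end{proof}

The next lemma supplies the examples we need. Geometrically they come from hyperbolic $3$-space and from trees (compare \cite{BIM}), but they can be checked directly.

\begin{lem}\label{lem:examples}
The following functions are of hyperbolic type.
\begin{enumerate}
\item[(a)] $c_\infty(g)=\frac12\sum_{i,j}|g_{ij}|^2$ on $\SL(2,\C)$.
\item[(b)] $e^{\ell_v}$ on $\SL(2,K)$, where $v\colon K\to\Z\cup\{\infty\}$ is a valuation on a field, possibly trivial, and $\ell_v(g)=-\min_{i,j}v(g_{ij})$.
\end{enumerate}
\end{lem}

\begin{proof}
Both functions equal $1$ at the identity, and they are at least $1$ since $\det g=1$.

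(a) Write $xx^*=c_\infty(x)(I+U_x)$ with $U_x$ Hermitian of trace zero. As $xx^*$ has determinant $1$, its inverse is $c_\infty(x)(I-U_x)$. Therefore
\[
c_\infty(y^{-1}x)=\tfrac12\tr\bigl((yy^*)^{-1}xx^*\bigr)=c_\infty(x)c_\infty(y)\bigl(1-\tfrac12\tr(U_yU_x)\bigr),
\]
and the kernel $\frac12\tr(U_yU_x)$ is positive definite.

(b) Put $|\cdot|=e^{-v}$ and $c=e^{\ell_v}$, so $c(g)=\max|g_{ij}|$. Up to sign, the entries of $y^{-1}x$ are the determinants $\det(p,q)$, with $p$ a column of $x$ and $q$ a column of $y$. Hence
\[
\rho(x,y)=\frac{c(y^{-1}x)}{c(x)c(y)}
\]
is symmetric and at most $1$. Let $p$ and $r$ be any columns of $x$ and $w$, and let $q$ be a column of $y$ containing an entry of size $c(y)$. Cramer's identity $\det(p,r)q=\det(p,q)r+\det(q,r)p$ gives
\[
c(w^{-1}x)c(y)\leq\max\{c(y^{-1}x)c(w),\ c(w^{-1}y)c(x)\},
\]
that is, $\rho(x,w)\leq\max\{\rho(x,y),\rho(y,w)\}$. So for each $s$ the relation $\{\rho\leq s\}$ is symmetric and transitive. It is then a disjoint union of squares $E\times E$, and its indicator is a positive definite kernel. Hence so is $1-\rho=\int_0^1 1_{\{\rho\leq s\}}\,ds$.
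\end{proof}

The arithmetic input is a variant of the discrete embeddability of \cite{GHW}, obtained by the same method.

\begin{lem}\label{lem:ring}
Let $A\subseteq\C$ be a finitely generated ring. There are a field $K\supseteq A$, a finite set $S$ of valuations $K\to\Z\cup\{\infty\}$, and embeddings $\sigma_1,\sigma_2,\ldots$ of $K$ in $\C$ with the following property. For every $n\geq0$ there is $m\geq1$ such that $(\sigma_1,\dots,\sigma_m)$ embeds the additive group
\[
A_n=\{a\in A\mid v(a)\geq-n\text{ for all }v\in S\}
\]
as a discrete subgroup of $\C^m$.
\end{lem}

\begin{proof}
Choose algebraically independent numbers $X=(X_1,\dots,X_r)$ and a finite Galois extension $K\subseteq\C$ of $\Q(X)$ containing $A$. Let $d$ be its degree. Clearing denominators in the minimal polynomials of the generators of $A$, we find a non-zero $f\in\Z[X]$ such that all elements of $A$ are integral over the factorial ring $\Z[X][1/f]$.

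On $\Q(X)$ consider the valuation $-\deg$ (total degree) and the $\pi$-adic valuations for the prime factors $\pi$ of $f$ in $\Z[X]$. Let $S$ consist of all their extensions to $K$, multiplied by a common positive integer so as to be integer-valued. This set is finite and Galois invariant. For each $k\in\Z^r$, the substitution $X\mapsto X+k$ embeds $\Q(X)$ in $\C$ and has $d$ extensions to $K$. Let $(\sigma_j)$ list all these extensions, with repetitions if $r=0$.

Given $n$, put $N=dn(1+\deg f)$. Take $m$ so large that $\sigma_1,\dots,\sigma_m$ include all embeddings belonging to $k\in\{0,\dots,N\}^r$. It suffices to show that only finitely many $a\in A_n$ satisfy $|\sigma_j(a)|\leq1$ for all $j\leq m$. For such an $a$, let $b$ be a coefficient of
\[
\prod_{\gamma\in\Gal(K/\Q(X))}(Y-\gamma(a)).
\]
By integrality $b\in\Z[X][1/f]$, and $v(b)\geq-dn$ for all $v\in S$. So $q=f^{dn}b$ lies in $\Z[X]$ and has degree at most $N$. Moreover,
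\[
|q(X+k)|\leq2^d\,|f(X+k)|^{dn}\qquad\text{for }k\in\{0,\dots,N\}^r.
\]
By interpolation on this grid, the integer coefficients of $q$ are bounded independently of $a$. This leaves finitely many possibilities for $b$, and hence for $a$.
\end{proof}

\begin{prop}\label{prop:PSL}
The group $\PSL(2,\C)_\dd$ satisfies \eqref{eq:star}.
\end{prop}

\begin{proof}
It is enough to treat $\Gamma=\SL(2,A)/\{\pm1\}$ for a finitely generated unital ring $A\subseteq\C$. With the notation of the last two lemmas, the functions
\[
\ell=\sum_{v\in S}\ell_v\qquad\text{and}\qquad c_j=c_\infty\circ\sigma_j
\]
are well defined on $\Gamma$, and $\ell$ takes values in $\{0,1,2,\dots\}$. Since $\Gamma$ is countable, we can choose $\epsilon_j>0$ with $\sum_j\epsilon_j\log c_j(g)<\infty$ for every $g\in\Gamma$. By Lemmas~\ref{lem:powers} and~\ref{lem:examples}, the functions
\[
\phi_t=e^{-t\ell}\prod_{j\geq1}c_j^{-t\epsilon_j}\qquad(t>0)
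\]
are positive definite, as is every subproduct. They tend to $1$ pointwise as $t\to0$. We fix $t$ and show that $\phi_t\in\Acb(\Gamma)$.

Let $\chi_n$ be the indicator function of $\{\ell=n\}$. The map $z\mapsto e^{-z\ell}$ is a finite product of holomorphic maps into $B_2(\Gamma)$, and
\[
e^{-tn/2}\chi_n=\frac1{2\pi}\int_0^{2\pi}e^{in\theta}e^{-(t/2+i\theta)\ell}\,d\theta.
\]
Hence $\|\chi_n\|_{B_2}\leq Ce^{tn/2}$ with $C$ independent of $n$. As $\|\chi_n\phi_t\|_{B_2}\leq e^{-tn}\|\chi_n\|_{B_2}$, the series $\phi_t=\sum_n\chi_n\phi_t$ converges in norm. It remains to see that each term lies in $\Acb(\Gamma)$.

Fix $n$, take $m$ from Lemma~\ref{lem:ring}, and consider the holomorphic map
\[
F(z)=\chi_n\prod_{j\leq m}c_j^{-z\epsilon_j}\in B_2(\Gamma)\qquad(\re z>0).
\]
If $\ell(g)=n$, the entries of $g$ lie in $A_n$. A discrete subgroup of $\C^m$ has $O(R^{2m})$ points in the ball of radius $R\geq 1$. So the number of $g$ with $\ell(g)=n$ and $\max_{j\leq m}c_j(g)\leq R$ grows at most polynomially in $R$. It follows that $F(z)\in\ell^2(\Gamma)\subseteq\Acb(\Gamma)$ when $\re z$ is large. By the identity theorem, the image of $F$ in the Banach space $B_2(\Gamma)/\Acb(\Gamma)$ vanishes on the whole half-plane. Thus $F(t)$ lies in the ideal $\Acb(\Gamma)$, and so does $\chi_n\phi_t=e^{-tn}F(t)\prod_{j>m}c_j^{-t\epsilon_j}$.
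\end{proof}

An infinite center is handled by the binomial series again. The functions $e^{-tL}$ below are the familiar lowest weight coefficients of the universal cover of $\SU(1,1)$.

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Let $Z$ be the center of $G$ and $p\colon G\to G/Z$ the quotient map. The group $G/Z$ is $\SU(2)/\{\pm1\}$, $\PSL(2,\R)$ or $\PSL(2,\C)$. So $(G/Z)_\dd$ satisfies \eqref{eq:star} by Proposition~\ref{prop:PSL}.

It suffices to find positive definite functions $\omega_\epsilon$ on $G$ that are square summable on each coset of $Z$ and tend to $1$ pointwise as $\epsilon\to0$. Indeed, the map $\phi\mapsto(\phi\circ p)\,\omega_\epsilon$ is then bounded for the Herz--Schur norms and sends finitely supported functions into $\ell^2(G_\dd)$. It therefore sends $\Acb((G/Z)_\dd)$ into $\Acb(G_\dd)$, and it preserves positive definiteness.

If $Z$ is finite, take $\omega_\epsilon=1$. Otherwise $G$ is the universal cover of $\SU(1,1)\simeq\SL(2,\R)$. This is because $\SU(2)$ and $\SL(2,\C)$ are simply connected with finite center, while the center of that cover is infinite cyclic. It consists of the elements $\zeta_k=\exp(k\pi\diag(i,-i))$, $k\in\Z$. Write the image of $x\in G$ in $\SU(1,1)$ as
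\[
\begin{pmatrix}\alpha(x)&\overline{\beta(x)}\\ \beta(x)&\overline{\alpha(x)}\end{pmatrix},
\qquad|\alpha|^2-|\beta|^2=1.
\]
Put $w=\beta/\alpha$, and let $L\colon G\to\C$ be the continuous logarithm of $\alpha$ with $L(1)=0$. Then $|w|<1$ and $\re L\geq0$. From $\alpha(y^{-1}x)=\alpha(x)\overline{\alpha(y)}-\beta(x)\overline{\beta(y)}$ and connectedness we get
\begin{equation}\label{eq:L}
L(y^{-1}x)=L(x)+\overline{L(y)}+\log\bigl(1-w(x)\overline{w(y)}\bigr),
\end{equation}
with the principal logarithm. Expanding $(1-w(x)\overline{w(y)})^{-t}$ shows that $e^{-tL}$ is positive definite for $t>0$. Hence so is
\[
\omega_\epsilon=\int_0^\infty e^{-t}e^{-t\epsilon L}\,dt=\frac1{1+\epsilon L}\qquad(\epsilon>0),
\]
and $\omega_\epsilon\to1$ pointwise. Finally, $L(\zeta_k)=ik\pi$ and $w(\zeta_k)=0$, so \eqref{eq:L} gives $L(\zeta_k^{-1}x)=L(x)-ik\pi$. Thus $\omega_\epsilon$ is square summable on $Zx$.
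\end{proof}

\section{Failure of the weak Haagerup property}\label{sec:failure}

For a complex semisimple Lie algebra $\mf h$, let $\Int(\mf h)$ be the identity component of its automorphism group, with the Lie group topology. The goal of this section is the next proposition. It follows from \cite[Theorem~B]{HK}, but we prove it directly.

\begin{prop}\label{prop:complex}
If $\mf h$ has a simple ideal of rank at least two, then $\Int(\mf h)$ does not have the weak Haagerup property.
\end{prop}

We begin by recasting Ozawa's argument \cite[Proposition~3]{Oz} as an inequality for a single multiplier.

\begin{lem}\label{lem:parallelogram}
Let $V$ be a closed abelian normal subgroup of a locally compact group $H$. If $\phi\in B_2(H)$ and $\phi'$ is a left or right translate of $\phi$, then
\[
\|\phi+\phi'\|_{B_2(H)}^2+\|(\phi-\phi')|_V\|_{B_2(V)}^2\leq4\|\phi\|_{B_2(H)}^2.
\]
\end{lem}

\begin{proof}
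Using inversion, we may assume $\phi'(x)=\phi(xg)$ for some $g\in H$. Take $\xi,\eta$ as in \eqref{eq:HS} with $\|\eta\|_\infty\leq1$. Replace $\xi(x)$ and $\eta(x)$ by the maps $a\mapsto\xi(ax)$ and $a\mapsto\eta(ax)$ on $V$, the inner product of two bounded maps being the average of their pointwise inner product under an invariant mean on $\ell^\infty(V)$. This preserves \eqref{eq:HS} and does not increase $\|\xi\|_\infty$ or $\|\eta\|_\infty$. It also makes $\la\xi(ax),\xi(ay)\ra$ independent of $a\in V$.

Put $\xi_\pm(x)=\xi(x)\pm\xi(xg)$. Then $\|\xi_-\|$ is constant on each coset $Vx=xV$, and
\[
(\phi\pm\phi')(y^{-1}x)=\la\xi_\pm(x),\eta(y)\ra.
\]
In particular $(\phi-\phi')(b^{-1}a)=\la\xi_-(xa),\eta(xb)\ra$ for $a,b\in V$. So the $B_2$-norm of $(\phi-\phi')|_V$ is at most $\|\xi_-(x)\|$, for \emph{every} $x\in H$. By the parallelogram law,
\[
\|\xi_+(x)\|^2+\|(\phi-\phi')|_V\|_{B_2(V)}^2\leq\|\xi_+(x)\|^2+\|\xi_-(x)\|^2\leq4\|\xi\|_\infty^2.
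\]
Take the supremum over $x$, use $\|\phi+\phi'\|_{B_2}\leq\|\xi_+\|_\infty$, and then take the infimum over $\xi,\eta$.
\end{proof}

Let $\F$ be $\R$ or $\C$. Let $V_n$ be the irreducible representation of $\SL(2,\F)$ on the homogeneous polynomials of degree $n$ in $\F[X,Y]$. The passage to projective space in the next proof is the classical route to relative property~(T); see \cite{Fu,Bu}.

\begin{lem}\label{lem:SL2}
Let $n\geq1$. Suppose that $V_n$ is a closed subgroup of a locally compact group $H$, and that each element of $\SL(2,\F)$ acts on $V_n$ as conjugation by some element of $H$. Then $H$ does not have the weak Haagerup property.
\end{lem}

\begin{proof}
Write $V=V_n$. Its normalizer is closed, so by (B) we may assume that $V$ is normal. Suppose $\Lambda=\Lambda_\WH(H)<\infty$. Choose a net $(\phi_i)$ in $B_2(H)\cap C_0(H)$ tending to $1$ uniformly on compact sets, with $\limsup\|\phi_i\|_{B_2}\leq\Lambda$. Let $\phi_i'$ be the left, or the right, translates by a fixed $g\in H$. The functions $(\phi_i+\phi_i')/2$ also lie in $C_0(H)$ and tend to $1$ uniformly on compact sets. Hence $\liminf\|\phi_i+\phi_i'\|_{B_2}\geq2\Lambda$, and Lemma~\ref{lem:parallelogram} forces $(\phi_i-\phi_i')|_V\to0$ in $B_2(V)$. For $a\in V$ and $b=gag^{-1}$ we have
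\[
\phi_i(gag^{-1})-\phi_i(a)=\bigl(\phi_i(b)-\phi_i(bg)\bigr)+\bigl(\phi_i(ga)-\phi_i(a)\bigr).
\]
So the left side, as a function of $a$, tends to $0$ in $B_2(V)$.

Identify the dual group of $V$ with the dual vector space $V^*$ by $\lambda\mapsto e^{i\re\lambda}$. By (A), $\phi_i|_V$ is the Fourier transform of a measure $\mu_i$ on $V^*$, and
\[
\|s_*\mu_i-\mu_i\|\to0\quad\text{for all }s\in\SL(2,\F),\qquad\|\mu_i\|\geq|\phi_i(1)|\to1.
\]
The mass $\mu_i(\{0\})$ is the limit of the averages of $\phi_i$ over large balls in $V$. It is zero, because $\phi_i|_V\in C_0(V)$. We can therefore push $|\mu_i|/\|\mu_i\|$ forward to the projective space $\mathbb P(V^*)$. A weak$^*$ cluster point is an $\SL(2,\F)$-invariant probability measure $\nu$ on this compact space.

Now $V^*\simeq V_n$ as a representation. The matrix $u=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ acts on $V_n$ with a single Jordan block. So, as $k\to\infty$, its powers $u^k$ move every point of $\mathbb P(V_n)$ to the unique fixed point of $u$ in the limit. By dominated convergence, $\nu$ is the Dirac mass at that point. The same holds for the transpose of $u$. The two fixed points are $[X^n]$ and $[Y^n]$, which are distinct. This is a contradiction.
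\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:complex}]
In a simple ideal of rank at least two, fix a Cartan subalgebra and a system of simple roots. Let $\theta$ be the highest root, $\alpha$ a simple root with $(\theta,\alpha)>0$, and $\beta\neq\alpha$ another simple root. Let $V$ be the sum of the root spaces in the $\alpha$-string $\theta,\theta-\alpha,\ldots$ through $\theta$. It is an irreducible module of dimension at least two for the copy of $\mf{sl}(2,\C)$ attached to $\alpha$. That copy integrates to a homomorphism $\SL(2,\C)\to\Int(\mf h)$, under which $V\simeq V_n$ for some $n\geq1$.

Every root in the string has the same $\beta$-coefficient as $\theta$. This coefficient is positive and is maximal among all roots. So the sum of two roots in the string is neither zero nor a root, and $[V,V]=0$. The operators $\ad a$, $a\in V$, are nilpotent, and the exponential is a homeomorphism from the nilpotent onto the unipotent matrices. Hence $a\mapsto e^{\ad a}$ identifies $V$ with a closed subgroup of $\Int(\mf h)$. Since $se^{\ad a}s^{-1}=e^{\ad(sa)}$ for $s\in\Int(\mf h)$, Lemma~\ref{lem:SL2} applies.
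\end{proof}

\begin{rem}
For $\F=\R$, Lemma~\ref{lem:SL2} shows that $V_n\rtimes\SL(2,\R)$ fails the weak Haagerup property for all $n\geq1$. The case $n=1$ is \cite[Theorem~D]{HK}. The other cases were posed as a question in \cite[Remark~5.3]{HK}, and the case $n=2$ again in \cite[Section~3]{KL}.
\end{rem}

\section{Proof of the Main Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:positive}, (1) implies \eqref{eq:star} for $G_\dd$, and hence (2) and (3). The implications (2)$\implies$(5)$\implies$(6) and (3)$\implies$(4)$\implies$(6) are immediate from the definitions. Only (6)$\implies$(1) is left.

Assume (6), and let $\mf g$ be the Lie algebra of $G$. In a basis given by (C), the identity component of the automorphism group of $\mf g_\C$ is a connected semisimple algebraic group $\mathbf G$ over $\Q$, with $\mathbf G(\C)=\Int(\mf g_\C)$. The homomorphism $\Ad\colon G\to\mathbf G(\R)$ is a covering of an open subgroup of finite index. Pulling back the lattice in (D), we see that
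\[
\Gamma=\{(g,\tau(\Ad g))\mid g\in G,\ \Ad g\in\mathbf G(\mathcal O)\}
\]
is a lattice in $G\times\Int(\mf g_\C)$. The first coordinate embeds $\Gamma$ in $G_\dd$, so $\Gamma$ has the weak Haagerup property. By (B), so do $G\times\Int(\mf g_\C)$ and its closed subgroup $\Int(\mf g_\C)$. By Proposition~\ref{prop:complex}, every simple ideal of $\mf g_\C$ has rank one, and so is isomorphic to $\mf{sl}(2,\C)$.

As $\mf g$ is simple, either $\mf g_\C$ is simple, or $\mf g$ is itself a complex simple Lie algebra and $\mf g_\C\simeq\mf g\oplus\overline{\mf g}$. In the first case $\mf g$ is a real form of $\mf{sl}(2,\C)$, that is, $\mf{so}(3)$ or $\mf{sl}(2,\R)$. In the second case $\mf g\simeq\mf{sl}(2,\C)$. So (1) holds.
\end{proof}

\end{document}
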